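\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Cy}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\title[The L\'evy constant depends on the norms]{The L\'evy constant for best Diophantine approximations depends on the norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Best approximations, L\'evy constant, minimal vectors, random lattices}
\subjclass[2020]{11J13, 11K60, 11H06, 37A17}

\begin{document}

\begin{abstract}
We show that for $(d,c)\neq(1,1)$ the L\'evy constant for best approximations of $d\times c$ matrices is constant on no open set of norms, answering a question of Cheung and Chevallier. We also determine the leading norm-dependent term of the constant in large dimension.
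\end{abstract}

\maketitle

\section{Introduction}
Cheung and Chevallier \cite{CC} extended to $d\times c$ matrices the theorem of Khintchine and L\'evy on the growth of continued fraction denominators. They worked with Euclidean norms, and asked \cite[Section 10, Question 1]{CC} whether their theorem holds for all norms and, if so, whether its constant depends on the norms. Aggarwal and Ghosh \cite{AG} showed that the theorem does hold for all norms; for vectors see also Shapira and Weiss \cite{SW}. The second question appears to have remained open. The constant is hard to evaluate: beyond L\'evy's value $\pi^2/(12\log 2)$, the literature offers a numerical value for the Euclidean norm when $(d,c)=(2,1)$, see \cite{CC2}.

Here we answer the second question in every dimension, without evaluating the constant. We deform the norms and follow the best approximations that are gained and lost.

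Further notation is fixed below; for the statement we need only this. Let $F$ and $F'$ be norms on $\R^d$ and $\R^c$, with unit balls $K$ and $K'$, and let $\theta$ be a real $d\times c$ matrix. A vector $(p,q)\in\Z^d\times(\Z^c\setminus\{0\})$ is a \emph{best approximation} of $\theta$ if $\pm(p,q)$ are the only such vectors $(p',q')$ with $F(\theta q'-p')\le F(\theta q-p)$ and $F'(q')\le F'(q)$. List the best approximations $\pm(p_k,q_k)$ by increasing $F'(q_k)$. The \emph{L\'evy constant} is the almost sure value of
\[ L(F,F')=\lim_{k\to\infty}\frac1k\log F'(q_k)\,. \]

\begin{Thm}\label{thmMain} Let $d,c\ge1$ and $n=d+c$.
\begin{itemize}
\item[(i.)] If $n\ge3$, then $L(F,F')$ is not constant on any nonempty open set of pairs of norms.
\item[(ii.)] Let $X_1,X_2,X_3$ be independent uniform points of $S=K\times K'$, and put
\[ \kappa_3=\mathbb P(X_1+X_2\in S),\qquad \kappa_4=\mathbb P(X_1+X_2+X_3\in S)\,.\]
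Then $\kappa_4\le 0.77^n$ and, for all large $n$,
\[ c\,L(F,F')=1+\tfrac29\,\kappa_3+O\big(\kappa_4+0.72^n\big)\,, \]
with an absolute implied constant.
\end{itemize}
\end{Thm}
(Norms carry the topology of uniform convergence on bounded sets. When $n=2$ the norms are unique up to scale, so the hypothesis in (i) is necessary.) Part (ii) separates the two most familiar norms.

\begin{Cor}\label{corExamples} Let $c=1$ and $d\to\infty$. For the maximum norm and the Euclidean norm, respectively,
\[ L-1\sim\frac16\Big(\frac34\Big)^{d}\qquad\text{and}\qquad L-1\sim\frac{1}{\sqrt{2\pi d}}\Big(\frac{\sqrt3}{2}\Big)^{d+1}. \]
No norm has a constant exceeding the Euclidean one by more than $O(0.77^d)$.
\end{Cor}

To prove (i), we view best approximations as minimal vectors of lattices. A change of norms adds some minimal vectors and deletes others, and $L$ is unchanged exactly when the two kinds are equally frequent. Comparing two algorithms through what is added and what is deleted is the ``quilting'' technique of Kraaikamp, Schmidt and Smeets \cite{KSS}; for their $\alpha$-Rosen fractions the two cancel, and the entropy has a plateau. To show that cancellation fails here, we deform the unit spheres at several places at once. This isolates the lattices having several points on the boundary of one empty cylinder, and among these we find a contribution that nothing can offset. Part (ii) comes from a sieve, in which the norms first make themselves felt through triples of lattice points with sum zero.

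\subsection{Outline} The rest of this Introduction fixes notation and defines added and deleted vectors. Section~\ref{secBalance} expresses $L$ through the frequency of minimal vectors. Part (i) of Theorem~\ref{thmMain} is proved for vectors and linear forms in Section~\ref{secVectors}, and for the remaining matrices in Section~\ref{secMatrices}. Section~\ref{secLarge}, which is independent of these two, contains the proofs of part (ii) and of Corollary~\ref{corExamples}.

\subsection{Basic notation}
\subsubsection{Norms}
A norm $F$ is \emph{regular} if $F^2$ is smooth, with positive definite Hessian, away from $0$. Regular norms are strictly convex, and they are dense among all norms. A \emph{profile} is a smooth even function $\beta$ on $\R^d\setminus\{0\}$ that is homogeneous of degree $0$. If $F$ is regular, then so is $Fe^{s\beta}$ for small $s$. In particular, finitely many pairwise nonparallel points of $\partial K$ can be moved slightly and independently, and will still lie on the unit sphere of a nearby regular norm.

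We write $|\cdot|$ for volume. The measure $\omega$ on $\partial K$ is defined by the polar coordinate formula $dx=r^{d-1}dr\,d\omega$. If $F$ is regular and $d\ge2$, the boundaries of two distinct homothets of $K$ are tangent in at most two points. They therefore meet in a set of $(d-1)$-dimensional measure zero.

\subsubsection{Cylinders}
A vector $v=(v_+,v_-)\in\R^d\times\R^c$ has \emph{horizontal} part $v_+$ and \emph{vertical} part $v_-$. We write $F(v)=F(v_+)$ and $F'(v)=F'(v_-)$, and set
\[ \Cy(v)=\{\,w\mid F(w)\le F(v),\ F'(w)\le F'(v)\,\}\,,\]
\[ V_+(v)=|K|\,F(v)^d,\qquad V_-(v)=|K'|\,F'(v)^c,\qquad V(v)=\tfrac12V_+(v)V_-(v)=\tfrac12|\Cy(v)|\,. \]
A nonzero vector $v$ of a lattice $\Lambda$ is \emph{minimal} if $\Lambda\cap\Cy(v)=\{0,\pm v\}$. Minimality is preserved by the \emph{scalings} $(v_+,v_-)\mapsto(av_+,bv_-)$, where $a,b>0$.

\subsubsection{Lattices}
Let $\mu$ be the invariant probability measure on unimodular lattices in $\R^n$, with expectation $\E$. The \emph{frequency} of minimal vectors is
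\[ \nu(F,F')=\E\,\#\{\,\text{minimal pairs }\pm v\mid 1\le V_-(v)<e\,\}\,.\]
We also use the $\mathrm{GL}_n(\R)$-invariant measure $M$ on the space of all lattices. Up to a constant factor, it is the image of $d\mu\,da/a$ under horizontal scaling by $a$. If the matrix $U$ of $n$ independent lattice vectors is taken as local coordinate, then $M$ is a multiple of $|\det U|^{-n}dU$.

\subsection{Added and deleted vectors}
\begin{Def} Suppose that one pair of norms is replaced by another. A lattice vector is \emph{added} if it is minimal for the new pair only, and \emph{deleted} if it is minimal for the old pair only.
\end{Def}

We shall count these vectors in a region that does not move with the norms.

\begin{Def} A \emph{window} is a set $\{\,v\mid 1\le\rho(v_+)<e,\ 1\le\rho'(v_-)<e\,\}$, where $\rho$ and $\rho'$ are any norms.
\end{Def}

\section{Equal constants force additions and deletions to balance}\label{secBalance}
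The first proposition is a form of the L\'evy--Khintchine theorem of \cite{CC,AG}. We recall the argument in order to identify the constant.

\begin{Prop}\label{propFreq} The function $\nu$ is positive and continuous, and $c\,L=1/\nu$.
\end{Prop}

\begin{proof} Let $N(\Lambda)$ be the count in the definition of $\nu$, and let $v_0$ be the counted vector with least $F'$. All counted vectors lie in $e\,\Cy(v_0)$, and their nonzero differences avoid the interior of $\Cy(v_0)$. Hence $N\le7^n$. By Minkowski's theorem the counted vectors satisfy $V_+\le2^n$, so they lie in a bounded set. Thus, at almost every $\Lambda$, the count is locally constant both in the lattice and in the norms. In particular $\nu$ is continuous. It is positive because almost every lattice has minimal vectors.

Let $g_t$ be the scaling of determinant one that multiplies $V_-$ by $e^{-t}$, and let $\Lambda_\theta=\{(\theta q-p,q)\}$. These lattices form an unstable leaf of the ergodic flow $g_t$. It is a standard consequence of Birkhoff's theorem that the forward orbit of $\Lambda_\theta$ is $\mu$-equidistributed for almost every $\theta$. For such $\theta$ we have $\int_0^TN(g_t\Lambda_\theta)\,dt\sim\nu T$. Up to $O(1)$, this integral is the number of pairs of best approximations with $c\log F'(q)\le T$.
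\end{proof}

\begin{Prop}\label{propWindow} With $M$ normalized independently of the norms, every window $\mathcal W$ satisfies
\[ \nu(F,F')=\int\#\{\,v\in\Lambda\cap\mathcal W\mid v\text{ minimal}\,\}\,dM(\Lambda)\,.\]
Thus a change of norms changes $\nu$ by the integral of the number of added vectors in $\mathcal W$, less the number of deleted ones.
\end{Prop}

\begin{proof} Up to a null set, each window is a fundamental domain for the scalings with $a,b\in e^{\Z}$. The integral therefore does not depend on $\mathcal W$. For $(\rho,\rho')=(F,F')$, integration against $d\mu\,da/a$ gives $2c\,\nu$.
\end{proof}

Likewise, a scaling-invariant integral over $v\in\mathcal W$ can be evaluated on any slice $\rho(v_+)=\rho'(v_-)=1$, by omitting the differentials $d\log\rho\;d\log\rho'$. The proposition also treats the two factors symmetrically. So the case $d=1$ of Theorem~\ref{thmMain}(i) follows from the case $c=1$.

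\section{Vectors; $c=1$ and $d\ge2$}\label{secVectors}
Here $F'$ is the absolute value, and we call $v_-$ the \emph{height} of $v$. All norms $F$ in this section lie in a small neighbourhood of a fixed one, and constants $C$ are uniform on this neighbourhood. Fix $D_0>0$ with $2^nD_0<2|K|$ for all of them. By Minkowski's theorem, a lattice with no nonzero point in the interior of $K\times[-1,1]$ has covolume greater than $D_0$.

\subsection{Lattices through two given points}
Unfolding, as in Siegel's mean value theorem \cite{Si}, gives
\begin{equation}\label{eqUnfold}
\int\sum_{(a,b)}\Phi(a,b,\Lambda)\,dM(\Lambda)=\iiint\Phi(a,b,\Lambda)\,dQ_{a,b}(\Lambda)\,da\,db\,.
\end{equation}
The sum runs over the pairs that extend to a basis of $\Lambda$, and $Q_{a,b}$ lives on the lattices for which $(a,b)$ is such a pair. One has $T_*Q_{a,b}=Q_{Ta,Tb}$ whenever $\det T=\pm1$. Under $Q_{e_1,e_2}$ the covolume $D$ has density proportional to $D^{-3}$. Given $D$, the image of $\Lambda$ in $\R^n/\R^2$ is a Haar random lattice of covolume $D$, and its basis vectors are lifted independently and uniformly modulo $\Z^2$.

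Let $Q^0_{a,b}$ be the restriction of $Q_{a,b}$ to $D\ge D_0$. Its mass is finite and independent of $a,b$. Call a lattice point \emph{transverse} if it lies outside $\R a+\R b$, and define
\[ g_K(\xi,x)=\int_0^1Q^0_{(\xi,1),(x,h)}\{\,\Lambda\text{ has no transverse point in }K\times[-1,1]\,\}\,dh\,. \]
The map $(v_+,v_-)\mapsto(-v_+,v_-)$ shows that $g_K(-\xi,-x)=g_K(\xi,x)$.

\begin{Lem}\label{lemLip} For every Borel set $Z$,
\begin{equation}\label{eqThird}
Q^0_{a,b}\{\,\Lambda\text{ has a transverse point in }Z\,\}\le C|Z|\,.
\end{equation}
If $\xi,x\in\partial K$ with $F(\xi-x)\ge1/2$, and $\tilde K,\tilde\xi,\tilde x$ are close to $K,\xi,x$, then
\[ |g_{\tilde K}(\tilde\xi,\tilde x)-g_K(\xi,x)|\le C\big(\,|\tilde K\triangle K|+F(\tilde\xi-\xi)+F(\tilde x-x)\,\big)\,.\]
\end{Lem}

\begin{proof} For \eqref{eqThird} we may take $(a,b)=(e_1,e_2)$. If $n\ge4$, Siegel's theorem shows that the mean number of transverse points in $Z$, given $D$, is $|Z|/D$. If $n=3$, the transverse points form uniformly shifted copies of $\Z^2$ in the planes $z_3=kD$, $k\ne0$. Their number in $Z$ integrates to a multiple of
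\[ \int_Z\ \sum_{1\le k\le|z_3|/D_0}\frac{k^2}{|z_3|^3}\,dz\ \le\ \frac{|Z|}{D_0^3}\,.\]

For the second claim, note that $F(x-h\xi)\ge\max(1-h,\,h-\frac12)\ge\frac14$. So $(\xi,1)$ and $(x,h)$ are uniformly independent. They are therefore sent to $(\tilde\xi,1)$ and $(\tilde x,h)$ by some $T$ of determinant one with $\|T-I\|\le C(F(\tilde\xi-\xi)+F(\tilde x-x))$. Apply \eqref{eqThird} to the symmetric difference of $K\times[-1,1]$ and $T^{-1}(\tilde K\times[-1,1])$.
\end{proof}

\subsection{The rate of addition and deletion}
\begin{Prop}\label{propVar} Let $F$ be regular and let $\beta$ be a profile. Then
\[ \frac{d}{ds}\Big|_{s=0}\nu(Fe^{s\beta})=2\iint_{F(\xi-x)>1}\big(\beta(x)-\beta(\xi)\big)\,g_K(\xi,x)\,d\omega(\xi)\,d\omega(x)\,.\]
\end{Prop}

\begin{proof} Put $F_s=Fe^{s\beta}$. We discard the null set of lattices in which two points $v\neq\pm w$ have the same absolute height or the same value of $F$. We count only vectors $v$ of positive height, which accounts for the factor $2$. Such a $v$ is minimal for $F_s$ if and only if $F_s(w)>F_s(v)$ for all $w\in\Lambda$ with $0<w_-<v_-$.

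Call $(v,w,s)$ a \emph{tie} if one of these $w$ has $F_s(w)=F_s(v)$ and none has a smaller value. Only finitely many $w$ are relevant to a given $v$, and $\log(F_s(w)/F_s(v))$ is affine in $s$ with slope $\beta(w_+)-\beta(v_+)$. So the status of $v$ changes only at ties. If $w$ is the only partner of $v$ at $s$, then $v$ is added when this slope is positive, and deleted when it is negative.

In a tie, the pair $(v,w)$ extends to a basis. Indeed, $v$ and $w$ are not parallel, and a nonzero lattice point $\alpha v+\alpha'w$ with $|\alpha|,|\alpha'|\le1/2$ would be interior to the cylinder of $v$, by strict convexity. We can thus count ties by \eqref{eqUnfold}. Given $v$, the height of $w$ and the direction of $w_+$, equality of the norms occurs between $s$ and $s+ds$ when $\log F(w)$ lies in an interval of length $|\beta(w_+)-\beta(v_+)|\,ds$. On the slice $v=(\xi,1)$, $w=(x,h)$, $F_s(\xi)=F_s(x)=1$, ties are therefore counted by the restriction of
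\[ |\beta(x)-\beta(\xi)|\;dQ_{v,w}\,dh\,d\omega_s(\xi)\,d\omega_s(x)\,ds \]
to the lattices with no nonzero point in the interior of $K_s\times[-1,1]$.

Consider first the points of $\Z v+\Z w$. If $F_s(\xi-x)<1$, then $v-w$ is an interior point. If $F_s(\xi-x)>1$, then for $i\ge j\ge1$
\begin{equation}\label{eqPlane}
F_s(i\xi-jx)\ge iF_s(\xi-x)-(i-j)>1\,,
\end{equation}
and similarly for $j\ge i\ge 1$. In that case $0,\pm v,\pm w$ are the only points of $\Z v+\Z w$ in the closed cylinder. The case $F_s(\xi-x)=1$ has measure zero. By \eqref{eqThird}, so does the presence of a transverse point on the boundary. Hence almost every tie has a single partner.

It follows that $\nu(F_{s_1})-\nu(F)$ is the integral from $0$ to $s_1$ of the asserted expression, formed with $F_s$. By Lemma~\ref{lemLip} this expression is continuous in $s$.
\end{proof}

\subsection{Inscribed hexagons}
Three points $\xi$, $x$, $\xi-x$ of $\partial K$, together with their negatives, form an inscribed affinely regular hexagon. A second deformation shows that, on a plateau, additions and deletions must balance on each such hexagon separately.

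\begin{Lem}\label{lemHex} Suppose that $\nu$ is constant near the regular norm $F$. Then $g_K(\xi,x)=g_K(x,\xi)$ whenever $\xi$, $x$ and $\xi-x$ all lie on $\partial K$.
\end{Lem}

\begin{proof} Put $A_K(\xi,x)=g_K(\xi,x)-g_K(x,\xi)$ and
\[ I_F(x)=\int_{F(\xi-x)>1}A_K(\xi,x)\,d\omega(\xi)\,. \]
This function is even and continuous on $\partial K$. By Proposition~\ref{propVar} it is orthogonal to every profile. So $I_F=0$, and the same holds for all nearby regular norms.

Fix $x\in\partial K$ and let $\Sigma=\{\,\xi\in\partial K\mid F(\xi-x)=1\,\}$. For $\xi\in\Sigma$ we have $\xi-x\ne\pm\xi$. By strict convexity the differentials $dF_\xi$ and $dF_{\xi-x}$ are independent, and
\[ \varphi(\xi):=dF_{\xi-x}(\xi)\in(-1,1)\,. \]
Thus $\Sigma$ is a compact hypersurface of $\partial K$, a finite set if $d=2$. It carries the positive smooth measure $d\lambda=\delta(F(\xi)-1)\,\delta(F(\xi-x)-1)\,d\xi$, which is invariant under the involution $\xi\mapsto\xi^*=x-\xi$. Moreover $\Sigma$ avoids $\pm x$ and, by strict convexity, is disjoint from $-\Sigma$.

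Let $\gamma$ be a profile vanishing at $x$, and put $F_t=Fe^{t\gamma}$. The unit sphere of $F_t$ contains $x$. It is parametrized by $\xi_t=e^{-t\gamma(\xi)}\xi$ with $\xi\in\partial K$, and in this parametrization its polar measure is $e^{-td\gamma}\omega$. In the integral $I_{F_t}(x)$, replace $A_{K_t}(\xi_t,x)e^{-td\gamma(\xi)}$ by $A_K(\xi,x)$. By Lemma~\ref{lemLip}, for small $t$ this costs at most $C|t|\,\|\gamma\|_{L^1(\omega)}$, with $C$ independent of $\gamma$. It remains to account for the motion of the domain of integration. On $\Sigma$,
\[ \frac{d}{dt}\Big|_{t=0}F_t(\xi_t-x)=\gamma(\xi^*)-\varphi(\xi)\gamma(\xi)\,. \]
Dividing $I_{F_t}(x)-I_F(x)=0$ by $t$ and letting $t\to0$, we obtain
\[ \Big|\int_\Sigma A_K(\xi,x)\big(\gamma(\xi^*)-\varphi(\xi)\gamma(\xi)\big)\,d\lambda\Big|\le C\,\|\gamma\|_{L^1(\omega)}\,. \]

Every smooth function on $\Sigma$ extends to such a profile with arbitrarily small $L^1$ norm. Hence $A_K(\xi^*,x)=\varphi(\xi)A_K(\xi,x)$ on $\Sigma$. Using this twice gives $A_K(\xi,x)=\varphi(\xi^*)\varphi(\xi)A_K(\xi,x)$, and so $A_K(\xi,x)=0$.
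\end{proof}

This balance can always be upset.

\begin{Lem}\label{lemUpset} Let $F$ be regular, with $\xi,x,\xi-x\in\partial K$. Arbitrarily close to $F$ there is a regular norm whose unit ball $\tilde K$ has these three points on its boundary and satisfies
\[ g_{\tilde K}(\xi,x)=g_K(\xi,x)\qquad\text{and}\qquad g_{\tilde K}(x,\xi)<g_K(x,\xi)\,. \]
\end{Lem}

\begin{proof} Put $z=x-\xi$. Let $\Pi$ be the plane spanned by $x$ and $z$, and let $\ell$ be the linear form on $\Pi$ with $\ell(x)=\ell(z)=1$. By strict convexity $\ell$ attains its maximum on $K\cap\Pi$ at a single point $y=\alpha x+\alpha'z$, and $\alpha+\alpha'>1$.

The form $f=dF_x$ satisfies $f(x)=1$, $f(z)<1$ and $f(x-z)<1$, so that $0<f(z)<1$. From $\alpha+\alpha'f(z)\le1<\alpha+\alpha'$ we get $\alpha'>0$, and then $\alpha<1$. Symmetrically, $\alpha>0$ and $\alpha'<1$. Since
\[ y-x=(1-\alpha)(z-x)+(\alpha+\alpha'-1)z\,, \]
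we have $F(y-x)\le\alpha'<1$. Likewise $F(y-z)<1$. Choose a small neighbourhood $Y$ of $y$ such that $Y-x$ and $Y-z$ lie in $K$. Enlarge $K$ slightly, within $Y\cup-Y$, to a regular ball $\tilde K$ having $y$ in its interior.

A lattice counted by $g_K(\xi,x)$ contains $(x,h)$ and $(z,h-1)$. Suppose that it had a transverse point $(y',t)$ with $y'\in Y$ and $|t|\le1$. Subtract $(x,h)$ if $t\ge0$, and $(z,h-1)$ if $t<0$. The result is a transverse point of $K\times[-1,1]$, which is impossible. So the enlargement loses no lattice, and the equality follows.

A lattice counted by $g_K(x,\xi)$ contains $(x,1)$ and $(z,1-h)$. Take first $h=0$, and consider the group generated by $(x,1)$, $(z,1)$ and $(y,-1)$. The form $(u,t)\mapsto\ell(u)-t$ vanishes on the first two generators. On $(K\cap\Pi)\times[-1,1]$ it attains its maximum only at the third. Hence $\pm(y,-1)$ are the only transverse points of this group in $K\times[-1,1]$. Adjoin $n-3$ long vectors, orthogonal to the group and to each other. We get a lattice with the same property. By the weak form of \eqref{eqPlane} it has no nonzero point in the interior of the cylinder, so its covolume exceeds $D_0$.

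Now move $(y,-1)$ slightly, to a point $(y',t)$ with $t>-1$ and $y'\in(\operatorname{int}\tilde K)\setminus K$. The new lattice has no transverse point in $K\times[-1,1]$, and has one in the interior of $\tilde K\times[-1,1]$. Both properties survive small changes of $h$ and of the last $n-2$ basis vectors. The enlargement thus loses a set of positive measure.
\end{proof}

Suppose that $\nu$ were constant on an open set. That set contains a regular norm, and since $d\ge2$ there are $\xi,x\in\partial K$ with $\xi-x\in\partial K$. Lemma~\ref{lemHex} applies both to $K$ and to the ball $\tilde K$ of Lemma~\ref{lemUpset}, which is a contradiction. This proves Theorem~\ref{thmMain}(i) when $c=1$ or $d=1$.

\section{Matrices; $c\ge2$ and $d\ge2$}\label{secMatrices}
The proof of Lemma~\ref{lemUpset} relies on the order of the real line. When $c\ge2$ we use instead the freedom to deform both norms. Let $F$ and $F'$ be regular, and let $S=K\times K'$.

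\subsection{Contact lattices}
Call $y=(y_1,\dots,y_n)\in(\partial K)^n$ \emph{generic} if the $y_i$ are linearly independent over $\Q$ and their only rational combinations on $\partial K$ are the $\pm y_i$. Generic tuples $z\in(\partial K')^n$ are defined in the same way.

\begin{Def} Let $y$ and $z$ be generic. A lattice is a \emph{contact lattice} for $(y,z)$ if
\begin{itemize}
\item it has no nonzero point in the interior of $S$;
\item it has points $u_1,\dots,u_n\in S$ with horizontal parts $y_1,\dots,y_n$, and points $w_1,\dots,w_n\in S$ with vertical parts $z_1,\dots,z_n$;
\item the set $J=\{\,(j,k)\mid u_j=\pm w_k\,\}$ is not empty.
\end{itemize}
\end{Def}

We construct one by deforming a lattice until it gains new boundary points, as in the classical theory of extremal lattices, see \cite{SD}.

\begin{Lem}\label{lemContact} There are generic $y,z$ that admit a contact lattice.
\end{Lem}

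\begin{proof} Write lattices as $(\pi,\psi)\Z^n$, with $\pi:\R^n\to\R^d$ and $\psi:\R^n\to\R^c$. Say that $\pi$ is \emph{good}, with contact set $H$, if
\begin{itemize}
\item $\pi$ is injective on $\Q^n$, and no nonzero rational linear form factors through $\pi$;
\item $\{\lambda\in\Q^n\mid\pi\lambda\in\partial K\}=H\cup-H$, where $H\subset\Z^n$ is linearly independent.
\end{itemize}
Define goodness of $\psi$ likewise. Send $e_1$ to a point of $\partial K\times\partial K'$, and $e_2,\dots,e_n$ to long vectors nearly orthogonal to it and to each other. There is then no nonzero lattice point in the interior of $S$. For almost every choice of the long vectors, both $\pi$ and $\psi$ are good with contact set $\{e_1\}$.

Suppose that the contact set $H$ of $\pi$ has fewer than $n$ elements. Choose an integer linear form $m\ne0$ vanishing on $H$, and put $\pi_p\lambda=\pi\lambda+m(\lambda)p$ for $p\in\R^d$. The determinant of $(\pi_p,\psi)$ is affine in $p$. It is not constant, because $m$ does not factor through $\psi$. So it reaches zero along each ray from $0$ in an open half-space. By Minkowski's theorem, before this happens there is a first $p$ on the ray at which some $\lambda\in\Z^n$ satisfies
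\[ m(\lambda)\neq0,\qquad \psi\lambda\in K',\qquad \pi_p\lambda\in\partial K\,. \]
Up to that moment no lattice point has left $S$ or entered its interior.

We claim that for almost every such ray, $\pi_p$ is good with contact set $H\cup\{\lambda\}$. For $\lambda\in\Q^n$ with $m(\lambda)\ne0$, the condition $\pi_p\lambda\in\partial K$ says that $p$ is on the boundary of $K_\lambda=(K-\pi\lambda)/m(\lambda)$. As $\pi$ is injective on $\Q^n$, we have $K_\lambda=K_{\lambda'}$ only for $\lambda'=\pm\lambda$. So an unwanted contact puts $p$ on the boundaries of two distinct homothets. Injectivity of $\pi_p$ on $\Q^n$ fails for only countably many $p$. Finally, a rational form $m'\ne0$ factors through $\pi_p$ only if $m'=\phi\circ\pi+\phi(p)m$ for some linear form $\phi$. Since $\pi$ is good, $m'$ determines both $\phi$ and the nonzero number $\phi(p)$, so this confines $p$ to a hyperplane. The exceptional $p$ thus form a null subset of each $\partial K_\lambda$. Almost every ray avoids them, which proves the claim.

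Repeat the step until $H$ has $n$ elements, and then do the same for $\psi$. The elements of both contact sets stay in $S$, and $e_1$ belongs to both.
\end{proof}

Fix such $y$ and $z$. By genericity, in any contact lattice the $u_i$ are independent, as are the $w_k$, and the only lattice points in $S$ are $0,\pm u_i,\pm w_k$. Write
\[ u_i=\sum_kB_{ki}w_k,\qquad B\in\mathrm{GL}_n(\Q)\,. \]
The covolume is at least $2^{-n}|S|$. So the determinant of any $n$ lattice points in $S$ is a bounded integer multiple of the covolume. By Cramer's rule there are finitely many possible $B$. Each determines the $u_i$, and these generate a sublattice of bounded index. Hence \emph{there are only finitely many contact lattices}.

Near a contact lattice we use as coordinates the horizontal parts $x=(x_1,\dots,x_n)$ of the $u_i$ and the vertical parts $x'=(x'_1,\dots,x'_n)$ of the $w_k$, both viewed as matrices. In these coordinates
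\[ dM=b_\Lambda\,|P_B|^{-n}\,dx\,dx',\qquad P_B(x,x')=\det\begin{pmatrix}x\\ x'B\end{pmatrix}, \]
with a constant $b_\Lambda>0$. Let $\partial_j=x_j\cdot\nabla_{x_j}$ and $\partial'_k=x'_k\cdot\nabla_{x'_k}$. For $(x,x')$ near $(y,z)$, define
\[ \Psi=\sum_\Lambda(-1)^{\#J}\,b_\Lambda\sum_{(j,k)\in J}(\partial_j+d)(\partial'_k+c)\,|P_B|^{-n}\,, \]
where $\Lambda$ runs over the contact lattices, and $B$ and $J$ are those of $\Lambda$.

\subsection{A mixed difference of order $2n$}
\begin{Prop}\label{propPsi} If $\nu$ is constant near $(F,F')$, then $\Psi$ vanishes near $(y,z)$.
\end{Prop}

\begin{proof} Let $(\tilde y,\tilde z)$ be close to $(y,z)$. Choose regular norms $G,G'$ close to $F,F'$, with $G(\tilde y_i)=G'(\tilde z_k)=1$ for all $i,k$. Choose profiles $0\le\beta_i\le1$ with $\beta_i(\tilde y_i)=1$, supported within angle $\eta$ of $\pm\tilde y_i$, and similar profiles $\beta'_k$ for the $\tilde z_k$. Consider the $4^n$ pairs of norms
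\[ G\exp\Big(\sum_is_i\beta_i\Big),\qquad G'\exp\Big(\sum_ks'_k\beta'_k\Big),\qquad s_i,s'_k\in\{0,\varepsilon\}\,. \]
Let $\mathcal D$ be the product of the difference operators in all $2n$ parameters. For small $\varepsilon$ we have $\mathcal D\nu=0$. By Proposition~\ref{propWindow}, $\mathcal D\nu$ is the integral of $\mathcal D\one\{v\text{ minimal}\}$ over the pairs $(\Lambda,v)$ with $G(v)=G'(v)=1$.

We first locate the support of this integrand. Where it is nonzero, $v$ is minimal for some choice of parameters. Furthermore, each $s_i$ affects the status of $v$ for some choice of the other parameters. Changing $s_i$ then moves a lattice point into or out of $\Cy(v)$, and either that point or $v$ has its horizontal part in the support of $\beta_i$. So $\Lambda$ has a point close to $S$ with horizontal part close to $y_i$. The same is true for the $z_k$.

Now let $\varepsilon,\eta\to0$ and $(G,G',\tilde y,\tilde z)\to(F,F',y,z)$. The lattices in the support are uniformly discrete, so any sequence of them has a subsequence converging to a discrete group. This group has no nonzero point in the interior of $S$, and has points of $S$ over every $y_i$ and every $z_k$. By genericity it has rank $n$. The limit of $v$ lies in $\partial K\times\partial K'$, so it is both some $\pm u_j$ and some $\pm w_k$. The limit is therefore a contact lattice. Hence, if $(\tilde y,\tilde z)$ is close enough to $(y,z)$ and $\eta,\varepsilon$ are small, $\mathcal D\nu$ is a sum of local integrals. There is one for each contact lattice $\Lambda$, each $(j,k)\in J$ and each sign of $v=\pm u_j$.

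To evaluate one of them, write $x_i=e^{r_i}\xi_i$ and $x'_l=e^{r'_l}\xi'_l$ with $G(\xi_i)=G'(\xi'_l)=1$. With respect to $dr\,dr'$ and the polar measures, $M$ has density $b_\Lambda f$, where
\[ f=|P_B|^{-n}\exp\Big(d\sum_ir_i+c\sum_lr'_l\Big)\,. \]
The slice is $r_j=r'_k=0$. For $i\neq j$ and $l\ne k$, put
\[ \chi_i=\one\{r_i+s_i\beta_i(\xi_i)\le s_j\beta_j(\xi_j)\},\qquad \chi'_l=\one\{r'_l+s'_l\beta'_l(\xi'_l)\le s'_k\beta'_k(\xi'_k)\}\,. \]
Only the $2n-\#J-1$ pairs $\pm u_i,\pm w_l$ other than $\pm v$ can prevent $v$ from being minimal. So $\one\{v\text{ minimal}\}$ is a product with one factor for each of these pairs. The factor is $1-\chi_i\chi'_l$ if $u_i=\pm w_l$, and is $1-\chi_i$ or $1-\chi'_l$ otherwise. Multiply out. A monomial that omits some $\chi_i$ does not depend on $s_i$, and is killed by $\mathcal D$; similarly for the $\chi'_l$. What remains is
\[ (-1)^{\#J+1}\;\mathcal D\prod_{i\ne j}\chi_i\prod_{l\ne k}\chi'_l\,. \]

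The $2n-2$ differences in $s_i$ ($i\neq j$) and $s'_l$ ($l\ne k$) turn this product into the indicator of a box in $(r,r')$, with sides $\varepsilon\beta_i$ and $\varepsilon\beta'_l$. Changing $s_j$ translates the box by $\varepsilon\beta_j$ in every $r_i$, and changing $s'_k$ translates it by $\varepsilon\beta'_k$ in every $r'_l$. After division by $\varepsilon^{2n}$, the local integral therefore tends, as $\varepsilon\to0$, to
\[ (-1)^{\#J+1}\,b_\Lambda\int\prod_{i=1}^n\beta_i(\xi_i)\,\beta'_i(\xi'_i)\;\Big(\sum_{i\ne j}\partial_{r_i}\Big)\Big(\sum_{l\ne k}\partial_{r'_l}\Big)f\,\Big|_{r=r'=0}\,, \]
the integral being taken against the polar measures. By scaling invariance, $\sum_i\partial_{r_i}f=\sum_l\partial_{r'_l}f=0$. So the derivative above equals $\partial_{r_j}\partial_{r'_k}f$, which at $r=r'=0$ is $(\partial_j+d)(\partial'_k+c)|P_B|^{-n}$.

Summing, we find that $\Psi$ has integral zero against $\prod\beta_i\beta'_i$. Letting $\eta\to0$ gives $\Psi(\tilde y,\tilde z)=0$.
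\end{proof}

\subsection{An uncancelled pole}
\begin{Lem}\label{lemPole} Near $(y,z)$, the function $\Psi$ agrees with a nonzero rational function.
\end{Lem}

\begin{proof} A pair $(j,k)$ lies in $J$ exactly when the $j$th column of $B$ is $\pm e_k$. Suppose that two contact lattices have matrices $B$ and $tB$. Some column of $tB$ is of the form $\pm e_k$, so $tu_j=\pm w_k$ holds in the first lattice for some $j,k$. Both $u_j$ and $w_k$ lie on $\partial S$, and thus $t=\pm1$. The two lattices then have the same $J$ and the same $|P_B|$, so their terms in $\Psi$ are positive multiples of one another. Collecting terms, we get
\[ \Psi=\sum_B\tilde b_B\sum_{(j,k)\in J}(\partial_j+d)(\partial'_k+c)\,P_B^{-n}\,, \]
where the $B$ are pairwise nonproportional and $\tilde b_B\ne0$. The sum is nonempty by Lemma~\ref{lemContact}.

Each $P_B$ is irreducible, being the determinant after a linear change of variables. It vanishes exactly when $B(\ker x)\cap\ker x'\ne0$. If $\tilde B$ is not proportional to $B$, choose $\alpha\in\R^n$ with $B\alpha$ and $\tilde B\alpha$ independent. Then choose $x,x'$ so that $\tilde B(\ker x)$ and $\ker x'$ are complementary subspaces containing $\tilde B\alpha$ and $B\alpha$ respectively. At this point $P_B=0\ne P_{\tilde B}$. So the polar hypersurfaces of the different terms are distinct, and it suffices to show that one term really has a pole.

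The term of $B$ has the form $\tilde b_B\big(n(n+1)R+P_BR_1\big)P_B^{-n-2}$, where $R_1$ is a polynomial and
\[ R=\sum_{(j,k)\in J}\partial_jP_B\;\partial'_kP_B\,. \]
We need a zero of $P_B$ at which $R\neq0$. Choose $\alpha$ such that no coordinate of $\alpha$ or of $B\alpha$ vanishes, and let $m\ne0$ be a row vector with $m\alpha=0$. Choose $x$ and $x'$ so that $x$ and $x'B$ both have first row $m$, and so that their rows together span $\alpha^\perp$. The matrix defining $P_B$ then has rank $n-1$, with right kernel $\R\alpha$ and left kernel $\R(e_1-e_{d+1})$. At this matrix the derivative of the determinant in a direction $X$ is a fixed nonzero multiple of $(e_1-e_{d+1})^{\mathsf T}X\alpha$. Up to that multiple, for $(j,k)\in J$,
\[ \partial_jP_B=m_j\alpha_j,\qquad \partial'_kP_B=-x'_{1k}(B\alpha)_k=\mp m_j(B\alpha)_k\,. \]
Thus $R$ is a nonzero multiple of $\sum_J\mp\alpha_j(B\alpha)_k\,m_j^2$.

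No $j$ occurs twice in $J$, so this is a nonzero diagonal quadratic form in $m$. Suppose that it vanished whenever $m\alpha=0$. It would be divisible by $\sum_i\alpha_im_i$, and so would involve all $n\ge4$ variables. It would also have rank at most two, which for a diagonal form allows at most two variables. Hence $R\ne0$ for some $m$.
\end{proof}

Every open set of pairs of norms contains a regular pair. Proposition~\ref{propPsi} and Lemma~\ref{lemPole} therefore complete the proof of Theorem~\ref{thmMain}(i).

\section{Large $n$, by way of Rogers and Schmidt}\label{secLarge}
In high dimension the points of a random lattice in a set of moderate volume resemble a Poisson process. This goes back to Rogers \cite{Ro2} and Schmidt \cite{Sch}, and was developed in \cite{So,Kim,Kl}. The Poisson model gives $\nu=1$ for all norms, so we need the first correction to it. Schmidt sieves with linearly independent sets of points. We sieve with sets that satisfy a bounded number of relations. Throughout this section $n$ is large, and constants do not depend on $d$, $c$ or the norms.

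\subsection{Weights of linear relations}
The \emph{relation group} of a tuple $(x_1,\dots,x_k)$ is $\Gamma=\{a\in\Z^k\mid\sum a_ix_i=0\}$. The quotient $\Z^k/\Gamma$ is free. We consider only tuples of nonzero vectors. Write $\ell$ for the rank of $\Gamma$, $H(\Gamma)$ for its covolume in its real span, and $r=k-\ell$. Call $\Gamma$ \emph{simple} if it does not force $x_i=\pm x_j$ for any $i\ne j$.

A basis of $\Z^k/\Gamma$ identifies the tuples in $\R^n$ satisfying the relations of $\Gamma$ with $(\R^n)^r$. Let $m_\Gamma$ be the resulting Lebesgue measure. The mean value formula of Siegel and Rogers \cite{Si,Ro} states that, for $r<n$, the linearly independent $r$-tuples of a random lattice have Lebesgue measure as their intensity. Hence
\begin{equation}\label{eqRogers}
\E\,\#\{\,x\in\Lambda^k\cap Y\mid x\text{ has relation group }\Gamma\,\}=m_\Gamma(Y)\,.
\end{equation}

The \emph{weight} $w(\Gamma)=m_\Gamma(S^k)/|S|^r$ is unchanged when $S$ is replaced by a linear image. If a subtuple generates a subgroup of finite index $q$ and has relation group $\Gamma'$, then $m_\Gamma$ projects to $q^{-n}m_{\Gamma'}$, so that $w(\Gamma)\le q^{-n}w(\Gamma')$. Vectors that occur in no relation do not affect the weight. It follows that $w\le1$, and that passing to a subtuple never decreases $w$.

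\begin{Lem}\label{lemWeight} One has
\[ w(\Gamma)^{2/n}\le(k/r)^rH(\Gamma)^{-2}\le e^{\ell}H(\Gamma)^{-2}. \]
For every $\delta>0$ there is an $\ell_0$ such that $w(\Gamma)\le\delta^n$ for all simple $\Gamma$ with $\ell>\ell_0$.
\end{Lem}

\begin{proof} Among the tuples $u_1,\dots,u_k$ in the Euclidean unit ball of $\R^r$ that span $\R^r$ and have relation group $\Gamma$, choose one generating a lattice of largest covolume $\Delta$. The unit ball is then the ellipsoid of least volume containing the $\pm u_i$. John's theorem gives $t_i\ge0$ with $\sum t_iu_iu_i^{\mathsf T}=I$, where $|u_i|=1$ whenever $t_i>0$; in particular $\sum t_i=r$. For such data the geometric Brascamp--Lieb inequality \cite{Ba,Bar} reads
\[ \int_{\R^{n\times r}}\prod_if_i(Tu_i)^{t_i}\,dT\le\prod_i\Big(\int f_i\Big)^{t_i}\qquad(f_i\ge0)\,. \]
Since $dm_\Gamma=\Delta^ndT$, the choice $f_i=\one_S$ yields $w(\Gamma)\le\Delta^n$. The lattices $\Gamma$ and $\Gamma^\perp\cap\Z^k$ have equal covolume, so $\Delta^2H(\Gamma)^2=\det\sum u_iu_i^{\mathsf T}\le(k/r)^r$. This is the first claim.

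For the second, let $\Gamma$ be simple with $\Delta\ge\delta$. We bound $\ell$ in terms of $\delta$. Removing the vectors that occur in no relation preserves $\ell$ and does not decrease the covolume, so assume that there are none. By Hadamard's inequality, nonzero vectors of the lattice have length at least $\delta$. Thus $k\le(1+2/\delta)^r$, and it remains to bound $r$.

Among the $u_i$ choose a basis $b_1,\dots,b_r$ of $\R^r$ with least absolute determinant. The eigenvalues $\lambda_i$ of its Gram matrix satisfy $\sum(\lambda_i-1-\log\lambda_i)\le\log\delta^{-2}$. So $\lambda_i\ge\delta^2/e$, and $\sum(\lambda_i^{-1}-1)^2\le C_\delta$. Taking the trace of the inverse Gram matrix, we find a dual basis vector with $|b_i^*|^2\le1+(C_\delta/r)^{1/2}$. As $b_i$ occurs in a relation, another member $u$ of the tuple has $\langle u,b_i^*\rangle\ne0$. By the choice of basis, $|\langle u,b_i^*\rangle|\ge1$. So $b_i$ and one of $\pm u$ are distinct lattice points in the cap $\{|x|\le1,\ \langle x,b_i^*\rangle\ge1\}$. This cap has diameter at most $2(C_\delta/r)^{1/4}$, which must therefore be at least $\delta$.
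\end{proof}

\begin{Lem}\label{lemSum} Given $\ell$ and $\eta>0$, there is an $H_0$ such that, for large $n$ and $k\le0.99n$, the groups $\Gamma\subset\Z^k$ of rank $\ell$ with $H(\Gamma)>H_0$ have total weight at most $\eta^n$. Those with $H(\Gamma)\le H_0$ belong, once the indices occurring in no relation are removed, to a finite list independent of $k$ and $n$.
\end{Lem}

\begin{proof} By Minkowski's second theorem, $\Gamma$ contains independent vectors $a_1,\dots,a_\ell$ with $\prod|a_i|\le C_\ell H(\Gamma)$. They determine $\Gamma$, and the second claim follows. At most $(3A)^k$ integer vectors have maximum norm $A$. So $\sum_{a\ne0}|a|^{-0.995n}\le2\cdot3^n$, and hence $\sum_\Gamma H(\Gamma)^{-0.995n}\le(C'_\ell)^n$. By Lemma~\ref{lemWeight}, the total weight in question is at most $(e^{\ell/2}C'_\ell H_0^{-0.005})^n$.
\end{proof}

The finite list gives rise to only $n^{O(1)}$ groups. Together the two lemmas therefore show: \emph{for every $\eta>0$ there is an $\ell_0$ such that, for large $n$ and $k\le0.99n$, the simple groups of rank $\ell_0+1$ have total weight at most $\eta^n$.}

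The \emph{triangle} relations $x_1\pm x_2\pm x_3=0$ have weight $\kappa_3$, and the relations $x_1\pm x_2\pm x_3\pm x_4=0$ have weight $\kappa_4$. Lemma~\ref{lemWeight} gives $\kappa_4\le(16/27)^{n/2}\le0.77^n$.

\begin{Lem}\label{lemOther} We have $\kappa_3^2\le\kappa_4$. If $\Gamma\ne0$ is simple and is not generated by a single triangle relation, then $w(\Gamma)\le\max(\kappa_4,2^{-n})$.
\end{Lem}

\begin{proof} Let $f=\one_S/|S|$. Then $\kappa_3=|S|\langle f*f,f\rangle$ and $\kappa_4=|S|\,\|f*f\|_2^2$, so the first claim is the Cauchy--Schwarz inequality.

Consider the minimal dependent subtuples, each with its primitive relation. If some coefficient is not $\pm1$, the index bound gives $w\le2^{-n}$. If one of these relations has $j\ge4$ coefficients, all $\pm1$, then $w\le|S|f^{*j}(0)\le|S|\sup f^{*4}=\kappa_4$. In the remaining case all of them are triangles, and there are at least two. No two share two vectors $x,y$, for otherwise $(x+y)+(x-y)=2x$ would be among the relations. No two share exactly one vector, for otherwise their other four vectors would be dependent and would contain a third triangle, sharing two vectors with one of them. So the triangles are disjoint, and $w\le\kappa_3^2$.
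\end{proof}

\subsection{The sieve}
Put $p=\lfloor0.49n\rfloor$, $m=2p+1$ and $V_0=0.4n$. Let $\one_0$ be the indicator of $0$ on the nonnegative integers. The following polynomials are those of Selberg's sieve for the Poisson law.

\begin{Lem}\label{lemPoly} For $0\le V\le V_0$ there are polynomials $R^-\le\one_0\le R^+$, depending continuously on $V$, each of the form $\sum_{k\le m}a_k\binom Nk$ with $|a_k|\le C^n$ and, for every fixed $i\ge0$,
\[ \sum_{k\ge i}a_k\frac{V^{k-i}}{(k-i)!}=(-1)^ie^{-V}+O_i(n2^{-p})\,. \]
\end{Lem}

\begin{proof} Put $W=V+1$ and $E_j=\sum_{i\le j}W^i/i!$, and let
\[ Q(N)=\sum_{i\le p}(-1)^i\binom Ni\frac{E_{p-i}}{E_p},\qquad R^+=Q^2,\qquad R^-=(1-N)Q^2\,. \]
Since $Q(0)=1$, we have $R^-\le\one_0\le R^+$ and $|R^\pm-\one_0|\le NQ(N)^2$. The $a_k$ are finite differences at $0$, and $|Q(N)|\le2^N$; this gives their bound.

By Pascal's rule, $E_pQ(N+1)$ is the coefficient of $\zeta^p$ in $e^{W\zeta}(1-\zeta)^N$. Let $Z$ be Poisson with mean $W$. The mean of $e^{W(\zeta+\zeta')}(1-\zeta)^Z(1-\zeta')^Z$ is $e^{W\zeta\zeta'}$. As $E_p\ge e^W/2$, it follows that
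\[ \E\,ZQ(Z)^2=W\,\E\,Q(Z+1)^2=\frac{W^{p+1}}{p!\,E_p^2}\le4W\,2^{-p}\,e^{-2W}\frac{(2W)^p}{p!}\le4W2^{-p}. \]
The entire function
\[ \sum_ka_k\frac{\zeta^k}{k!}-e^{-\zeta}=e^{-\zeta}\sum_N(R^\pm-\one_0)(N)\frac{\zeta^N}{N!} \]
is therefore at most $4e^2W2^{-p}$ in modulus on $|\zeta-V|=1$. Apply Cauchy's estimates.
\end{proof}

We cannot average $\binom Nk$ directly when $k$ is comparable to $n$. The next lemma lets us discard the subsets with many relations.

\begin{Lem}\label{lemTrunc} Let $\ell(A)$ be defined on the subsets of an $N$-element set. Suppose that $\ell(\emptyset)=0$ and that adding an element raises $\ell$ by $0$ or $1$. Let $J_k$ be the number of $k$-subsets with $\ell\le\ell_0$, and $D$ the number of subsets of size at most $m$ with $\ell=\ell_0+1$. Then the coefficients $a^\pm_k$ of $R^\pm$ satisfy
\[ \sum_ka^-_kJ_k-C^nD\ \le\ \one_0(N)\ \le\ \sum_ka_k^+J_k+C^nD\,, \]
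where $C$ does not depend on $\ell_0$.
\end{Lem}

\begin{proof} For $k\le\min(m,N)$ put $\pi_k=J_k/\binom Nk$. This is nonincreasing in $k$. Join two independent uniform $k$-subsets by exchanging their elements one at a time, in random order. Pad the path to $k$ steps. By symmetry every set on it is uniform, and each step changes $\ell$ by at most one. Hence $\pi_k(1-\pi_k)\le kD/\binom Nk$, and so
\[ \min\Big(J_k,\ \binom Nk-J_k\Big)\le2mD\,. \]
If all $\pi_k\ge1/2$, then $\binom Nk-J_k\le2mD$ for all $k\le m$, and the result follows from $R^-\le\one_0\le R^+$.

Otherwise, let $q$ be the first index with $\pi_q<1/2$. For $q\le k\le m$ we have $J_k\le2mD$. Since $\pi_{q-1}\ge1/2$, at least half of the $q$-subsets have $\ell\le\ell_0+1$, so that $\binom Nq\le2(J_q+D)$. For $k<q$ we have $J_k\le2^q\binom Nq$. Thus every $J_k$, including $J_0=1$, is at most $C^nD$, and the result again follows.
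\end{proof}

\subsection{Counting minimal vectors}
Let $\mathcal P(V)$ be the probability that a cylinder $aK\times bK'$ of volume $2V$ contains no nonzero lattice point. It is nonincreasing in $V$.

\begin{Lem}\label{lemSmall} The minimal vectors with $V(v)\le V_0$ contribute $1-\frac29\kappa_3+O(\kappa_4+0.72^n)$ to $\nu$. Furthermore, $\mathcal P(V_0-1)\le0.713^n$.
\end{Lem}

\begin{proof} Let $\Omega=\{\,v\mid1\le V_-(v)<e,\ V(v)\le V_0\,\}$. For a lattice pair $\pm v$ in $\Omega$, apply Lemma~\ref{lemTrunc} to the set of the other nonzero lattice pairs in $\Cy(v)$. Take $V=V(v)$, and let $\ell(A)$ be the rank of the relation group of $v$ together with representatives of $A$. Sum over $\pm v$ and take expectations. A pair $\pm v$ with a $k$-subset corresponds to $2^{k+1}k!$ tuples $(x_0,\dots,x_k)$ with simple relation group, so \eqref{eqRogers} applies.

All these tuples lie in one cylinder of volume $2eV_0$, and $\sum_k(eV_0)^{k+1}/k!\le C^n$. So groups of total weight at most $\eta^n$ for each $k$ contribute at most $(C\eta)^n$, with $C$ absolute. Fix a small $\eta$, then $\ell_0$, then $H_0$. By Lemmas~\ref{lemWeight} and \ref{lemSum} we can arrange that the terms $C^nD$, and the groups of rank at most $\ell_0$ with $H(\Gamma)>H_0$, contribute $O(2^{-n})$.

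In each remaining group, some number $i$ of the indices $1,\dots,k$ occur in relations. Keeping these and the index $0$, we get a \emph{core} $\Gamma_0\subset\Z^{i+1}$ from a fixed finite list. Each core arises in $\binom ki$ ways, and each of the other $k-i$ vectors integrates to $2V(x_0)$. Thus $\Gamma_0$ contributes
\[ \frac1{2^{i+1}i!}\int\sum_ka_k\frac{V(x_0)^{k-i}}{(k-i)!}\,dm_{\Gamma_0}\,, \]
integrated over $x_0\in\Omega$ and $x_1,\dots,x_i\in\Cy(x_0)$.

Let $\ell$ be the rank of $\Gamma_0$, and $r=i+1-\ell$. Let $\vartheta$ be the probability that $x_1,\dots,x_i\in\Cy(x_0)$, for $m_{\Gamma_0}$ normalized on $S^{i+1}$. By scaling, the tuples with this property and with $V_+(x_0)\le s$, $V_-(x_0)\le t$ have measure $\vartheta w(\Gamma_0)(st)^r$. On $\Omega$, the variable $V(x_0)$ therefore has density $\vartheta w(\Gamma_0)r^22^rV^{r-1}$. By Lemma~\ref{lemPoly}, for both $R^+$ and $R^-$ the contribution of the core is
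\[ (-1)^i\,\frac{r\cdot r!}{2^\ell\,i!}\,\vartheta\,w(\Gamma_0)+O(0.72^n)\,. \]

The trivial core gives $1$. For the triangles, note that the horizontal and vertical parts of the tuple are independent.
\begin{itemize}
\item There are four cores $x_0\pm x_1\pm x_2=0$, with $i=r=2$. By symmetry $x_0$ has the largest $F$ with probability $1/3$, and likewise for $F'$. So $\vartheta=1/9$, and each core gives $\kappa_3/9$.
\item There are four cores $x_1\pm x_2\pm x_3=0$, with $i=r=3$. Here $F(x_0)^d$ is uniform on $[0,1]$. It is independent of $\max_{j\geq 1} F(x_j)^d$, whose distribution function is $s^2$. So again $\vartheta=(1/3)^2$, and each core gives $-\kappa_3/6$.
\end{itemize}
These add up to $(\frac49-\frac23)\kappa_3=-\frac29\kappa_3$. By Lemma~\ref{lemOther}, all other cores give $O(\kappa_4+2^{-n})$.

For the last claim, apply the same upper sieve to all lattice pairs in a fixed cylinder with $V=V_0-1$, with no distinguished point. Each core now contributes $O\big(V^r(e^{-V}+n2^{-p})\big)$, and $e^{-0.4}<2^{-0.49}<0.7121$.
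\end{proof}

\begin{Lem}\label{lemBig} The minimal vectors with $V(v)>V_0$ contribute $O(0.72^n)$ to $\nu$.
\end{Lem}

\begin{proof} Let $N$ be the number of nonzero lattice points in a cylinder of volume $U\ge1$. For fixed $k$, \eqref{eqRogers} and Lemma~\ref{lemSum} give
\[ \E\,N^k=\sum_\Gamma w(\Gamma)U^{k-\ell}=O(U^k)\,. \]
Sort the groups by the set of indices occurring in their relations. Binomial inversion then shows that $\E(N-U)^k$ is the same sum, restricted to the groups in which every index occurs. For even $k$, Markov's inequality bounds $\mathcal P(U/2)$ by $\sum w(\Gamma)U^{-\ell}$, summed over these groups. Take $\eta=2^{-1000}$ in Lemma~\ref{lemSum}, and fix $k$ so large that every such group with $\ell<1000$ has $H(\Gamma)>H_0$. We obtain
\[ \mathcal P(U/2)=O\big(U^{-1000}+2^{-1000n}\big)\,. \]

By scaling invariance, the contribution to be estimated is $n$ times that of the vectors with $1\le V_-(v)<e^{1/n}$. By Minkowski's theorem, at most $n$ ranges $W<V(v)\le2W$ with $V_0\le W\le2^n$ need be considered. The vectors in one range lie in a fixed cylinder of volume $11W$. If any of them is minimal, then the cylinder $\{V_+\le2W',\ V_-\le1\}$ contains no nonzero lattice point, where $W'=We^{-1/n}\ge V_0-1$. By H\"older's inequality, the expected number of minimal vectors in the range is $O\big(W\,\mathcal P(W')^{0.999}\big)$. The bound above gives $W\,\mathcal P(W')^{0.001}=O(1)$, and Lemma~\ref{lemSmall} gives $\mathcal P(W')^{0.998}\le0.714^n$.
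\end{proof}

The two lemmas show that $\nu=1-\frac29\kappa_3+O(\kappa_4+0.72^n)$. Since $\kappa_3^2\le\kappa_4\le0.77^n$, Proposition~\ref{propFreq} now yields Theorem~\ref{thmMain}(ii).

\subsection{The maximum norm and the Euclidean norm}
\begin{proof}[Proof of Corollary~\ref{corExamples}] Define $\kappa_3(K)$ and $\kappa_4(K)$ for any symmetric convex body as they were defined for $S$. Both are multiplicative over products, and on an interval they equal $3/4$ and $2/3$. For $c=1$, Theorem~\ref{thmMain}(ii) thus reads
\[ L=1+\tfrac16\,\kappa_3(K)+O\big(\kappa_4(K)+0.72^d\big)\,, \]
and the error is always $O(0.77^d)$. For the cube, $\kappa_3=(3/4)^d$ and $\kappa_4=(2/3)^d$.

Let $B^d$ be the Euclidean ball. Conditioning on the longest of the three vectors of a triangle gives
\[ \kappa_3(B^d)=\frac32\,\frac{|B^d\cap(B^d+e_1)|}{|B^d|}=3\,\frac{|B^{d-1}|}{|B^d|}\int_{1/2}^1(1-u^2)^{(d-1)/2}du\sim\frac{6\,(3/4)^{(d+1)/2}}{\sqrt{2\pi d}}\,. \]
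Finally, Riesz's rearrangement inequality gives $\kappa_3(K)\le\kappa_3(B^d)$ for every $K$.
\end{proof}

\end{document}
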